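# CONVERGENCE OF BERGMAN GEODESICS ON RIEMANN SURFACES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The subject of this article is the approximation of geodesics in the space of Kähler metrics by geodesics in the finite dimensional spaces of Bergman metrics. Song and Zelditch [SZ1] proved that on $\mathbf{CP}^1$ the approximation holds in $C^2$ when the endpoints are $S^1$-invariant. We remove both the symmetry and the restriction on the genus. The limit is then in general neither $C^2$ nor nondegenerate. Our main result is that convergence nevertheless holds in $W^{2,p}$ for every finite $p$.

The problem belongs to the program of Yau, Tian and Donaldson of studying Kähler metrics through projective embeddings. Geodesics play a central part in the theory of canonical metrics [Do], and Phong and Sturm [PS] recovered them from one-parameter groups of linear transformations. The question raised in [SZ1] is whether the derivatives, and above all the curvature forms, converge as well.

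The obstacle is the regularity of the limit. A geodesic with smooth endpoints is $C^{1,1}$ [Ch, CTW], but it need not be $C^2$, even on $\mathbf{CP}^1$ [LV, DL]. On every Riemann surface there are smooth endpoints for which the intermediate metrics vanish on an open set [XY]. Convergence of derivatives has been proved for invariant metrics on toric varieties [SZ1, SZ2, RZ] and on abelian varieties [Fe], where the geodesic is smooth and explicit. Related results concern the analytic initial value problem for short times [DZ] and the Toeplitz asymptotics of the generator of the Bergman geodesic [Fi]. Błocki and Darvas [BD] recently bounded Bergman metrics for weights whose curvature is bounded above and below. They single out $C^{1,\alpha}$ convergence to weak geodesics as a problem solved only in the toric setting.

We now fix notation. Let $L\to X$ be an ample line bundle on a compact manifold of dimension $n$, with a metric $h$ of curvature $\omega>0$. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that $he^{-\varphi}$ has curvature $\omega_\varphi=\omega+dd^c\varphi$. Let $\mathcal H$ be the set of smooth $\varphi$ with $\omega_\varphi>0$. A function $f(t,z)$ on $[0,1]\times X$ is a *subgeodesic* if $f(\operatorname{Re}\zeta,z)$ is $\omega$-plurisubharmonic on $\{0<\operatorname{Re}\zeta<1\}\times X$. The geodesic $\varphi(t,z)=\varphi_t(z)$ joining $\varphi_0,\varphi_1\in\mathcal H$ is the largest subgeodesic with these boundary values. We write $\omega_t=\omega_{\varphi_t}$.

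For $s\in H^0(X,L^N)$ let $|s|$ be its length for $h^N$, and put
$$\|s\|_i^2=\int_X|s|^2e^{-N\varphi_i}\omega_i^n,\qquad i=0,1.$$
Choose a basis $S_j$ that is orthonormal for $\|\cdot\|_0$ and orthogonal for $\|\cdot\|_1$, with $\|S_j\|_1^2=e^{-\lambda_j}$. The Bergman geodesic and its curvature are
$$\varphi_N(t,z)=\frac1N\log K_N(t,z),\qquad K_N(t,z)=\sum_je^{t\lambda_j}|S_j(z)|^2,\qquad \omega_N(t)=\omega+dd^c\varphi_N(t,\cdot).$$
The general convergence theorem is the following.

**Theorem 1.1** ([PS]; [Bn, Theorem 1.2]). *In every dimension, $\sup|\varphi_N-\varphi|\le CN^{-1}\log N$.*

Our main result is:

**Theorem 1.2.** *Let $X$ be a compact Riemann surface and let $\varphi_0,\varphi_1\in\mathcal H$ be arbitrary.*

*(a) For every $p<\infty$,*
$$\varphi_N\to\varphi\quad\text{in } W^{2,p}([0,1]\times X),$$
*and $\omega_N(t)\to\omega_t$ in $L^p(X)$ for every $t\in[0,1]$.*

*(b) For every $0<\alpha<1$,*
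$$\|\varphi_N-\varphi\|_{C^{1,\alpha}([0,1]\times X)}\le C_\alpha N^{-(1-\alpha)/2}\log N .$$

The ranges of $p$ and $\alpha$ are optimal. Convergence with $p=\infty$ or $\alpha=1$ would force $\varphi\in C^2$, which fails in the examples of [DL].

In [SZ1], $K_N$ is a sum over lattice points. Without symmetry we write it instead as an average of ordinary Bergman kernels $B_\tau$, whose weights are not subharmonic. The identity used is the classical integral formula for a fractional power. It quantizes the Legendre transform of [DR]; related quantizations of envelopes appear in [Bm, DLR].

In §3 we bound the curvature of $B_\tau$ by a division argument and show that averaging preserves $L^p$ bounds. In §4 we find the joint asymptotics of $B_\tau$ in $(N,\tau)$. They involve the Szegő kernel of a flat bundle whose holonomy rotates rapidly with $\tau$. Asymptotics of this kind go back to Widom [W], and for planar weights they appear in [HW, AC, ACC]. An equidistribution argument shows that the average over $\tau$ removes the oscillation. In §5 we combine these results.

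## 2. Preliminaries

From now on $n=1$ and $N$ is large. Constants $C,c>0$ are independent of $N$, $t$ and $\tau$. At each $z\in X$ we use a holomorphic coordinate $w$ centered at $z$, uniformly comparable with the metric, and write $D(z,r)=\{|w|<r\}$. Recall that $\varphi\in C^{1,1}([0,1]\times X)$ [CTW].

Put $\psi=\varphi_1-\varphi_0$. If $\psi$ is constant, Theorem 1.2 follows from (A) below, so we assume it is not. Clearly $|\lambda_j|\le CN$. With $\|\sum c_jS_j\|_t^2=\sum e^{-t\lambda_j}|c_j|^2$ we have
$$K_N(t,z)=\sup_s|s(z)|^2/\|s\|_t^2.$$

We use four known results. In (B) and (C), $\Psi$ is a continuous $\omega$-subharmonic function of bounded oscillation. The usual statements are applied with the weight $(N-N_0)\Psi$, for a fixed large $N_0$; this only changes the constants.

**(A)** [Z, MM] For $i=0,1$ we have $K_N(i,\cdot)e^{-N\varphi_i}=N+O(1)$ in $C^\infty$. The section $s_z$ with $\|s_z\|_0=1$ and $|s_z(z)|^2=K_N(0,z)$ satisfies
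$$\int_{X\setminus D(z,r)}|s_z|^2e^{-N\varphi_0}\omega_0\le Ce^{-c\sqrt N r}.$$

**(B)** (Hörmander) Let $\theta$ be quasi-subharmonic, and suppose that $\frac N2\omega_\Psi+A\omega+dd^c\theta\ge m\omega$ for a fixed constant $A$ and a function $m\ge1$. Then every $L^N$-valued $(0,1)$-form $f$ equals $\bar\partial g$, with
$$\int|g|^2e^{-N\Psi-\theta}\omega\le C\int m^{-1}|f|^2e^{-N\Psi-\theta}\omega,$$
whenever the right side is finite.

**(C)** (Ohsawa–Takegoshi [De]) For each $z$ there is $s\in H^0(X,L^N)$ with $|s(z)|^2=e^{N\Psi(z)}$ and $\int|s|^2e^{-N\Psi}\omega\le C$. Also, let $g$ be holomorphic on a disc $D$ in the strip. Then there is a holomorphic $f:D\to H^0(X,L^N)$ with $|f(\zeta)(z)|=|g(\zeta)|$ and
$$\int_{D\times X}|f|^2e^{-N\varphi}\le C\int_D|g|^2e^{-N\varphi(\operatorname{Re}\zeta,z)}.$$

**(D)** (Berndtsson [Bn, Proposition 3.1 and §4]) $\ \|s\|_t^2\le C\int|s|^2e^{-N\varphi_t}\omega$.

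Since $\varphi_N$ is a subgeodesic, (A) gives $K_N\le C_0Ne^{N\varphi}$. By (C) and (D), $K_N\ge ce^{N\varphi}$.

**Definition.** Put $\mathcal E_N=K_Ne^{-N\varphi}$ and $G=\log(C_0N/\mathcal E_N)$. Thus
$$0\le G\le\log(CN).\tag{2.1}$$

Next we recall the Legendre transform. By Kiselman's minimum principle [DR],
$$P_\tau=\min_{0\le t\le1}(\varphi_t-t\tau)$$
is the largest $\omega$-subharmonic function below both $\varphi_0$ and $\varphi_1-\tau$. It is semiconcave and $\omega$-subharmonic, hence $C^{1,1}$, and its oscillation is bounded uniformly in $\tau$. It is concave and Lipschitz in $\tau$, and
$$\varphi_t(z)=\max_\tau\,(P_\tau(z)+t\tau),$$
with the maximum attained at $\tau=\dot\varphi_t(z)$. By convexity in $t$, the contact sets are
$$\Lambda_0(\tau)=\{P_\tau=\varphi_0\}=\{\dot\varphi_0\ge\tau\},\qquad \Lambda_1(\tau)=\{P_\tau=\varphi_1-\tau\}=\{\dot\varphi_1\le\tau\}.$$
On the complement $\Omega_\tau$ of their union, $\omega_{P_\tau}=0$. Subtracting a constant from $\varphi_1$ translates $\tau$ and leaves $\mathcal E_N$ unchanged.

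**Definition.** Put
$$W_\tau=e^{-N\varphi_0}\omega_0+e^{-N(\varphi_1-\tau)}\omega_1,\qquad \|s\|_{[\tau]}^2=\int|s|^2W_\tau,\qquad B_\tau(z)=\sup_s\frac{|s(z)|^2}{\|s\|_{[\tau]}^2}.$$
Note that $W_\tau\le Ce^{-NP_\tau}\omega$, and that the two sides are comparable on the contact sets.

**Lemma 2.1.** *For $0<t<1$,*
$$K_N(t,z)=\frac{N\sin\pi t}{\pi}\int_{\mathbf R}e^{Nt\tau}B_\tau(z)\,d\tau.\tag{2.2}$$
*Moreover,*
$$ce^{NP_\tau}\le B_\tau\le CNe^{NP_\tau}.\tag{2.3}$$

*Proof.* We have $B_\tau=\sum_j|S_j|^2/(1+e^{N\tau-\lambda_j})$. So (2.2) follows from $\int_{\mathbf R} e^{tx}(1+e^x)^{-1}dx=\pi/\sin\pi t$. Since $(1+e^x)^{-1}\le e^{-tx}$, we get $B_\tau\le e^{-Nt\tau}K_N(t,\cdot)\le C_0Ne^{N(\varphi_t-t\tau)}$ for all $t\in[0,1]$. Minimizing in $t$ gives the upper bound. The lower bound is (C) with $\Psi=P_\tau$. ∎

## 3. Uniform estimates for the Bergman metrics

**Theorem 3.1.** *(a) On $[0,1]\times X$,*
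$$0\le\omega_N(t)\le C(1+G)\,\omega,\qquad 0\le\partial_t^2\varphi_N\le C(1+G).$$

*(b) Let $p<\infty$. Then $\omega_N(t)/\omega$ is bounded in $L^p(X)$, uniformly in $N$ and $t$. Also $\partial_t^2\varphi_N(\cdot,z)$ is bounded in $L^p(0,1)$, uniformly in $N$ and $z$.*

The lower bounds are clear. We begin with the kernels $B_\tau$.

### 3.1 A division estimate

**Proposition 3.2.** *For all $\tau\in\mathbf R$, $\ 0\le N\omega+dd^c\log B_\tau\le CN\omega$.*

*Proof.* By the extremal formula for a Bergman metric, the density of this form at $z$ is comparable to
$$B_\tau(z)^{-1}\sup\{|(s/w)(z)|^2:\ s(z)=0,\ \|s\|_{[\tau]}=1\}.$$
Given such an $s$, it suffices to find a holomorphic section $s'$ with $s'(z)=(s/w)(z)$ and $\|s'\|^2_{[\tau]}\le CN$.

We first locate a disc in the contact set. For $\tau=\max\psi$ we have $P_\tau=\varphi_1-\tau$. Hence $\dot\varphi_0\ge\max\psi$ at a maximum point of $\psi$. Likewise $\dot\varphi_1\le\min\psi$ at a minimum point. Fix $\tau_*$ strictly between $\min\psi$ and $\max\psi$. By continuity, one fixed disc lies in $\Lambda_0(\tau)$ for all $\tau\le\tau_*$, and another lies in $\Lambda_1(\tau)$ for all $\tau\ge\tau_*$. Choose two disjoint closed discs inside each. For every $(\tau,z)$, one of these four discs, $D$, lies in a contact set and has distance at least $c$ from $z$.

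Let $\xi$ be a cutoff function of fixed size, equal to $1$ near $z$ and zero on $D$. A holomorphic differential vanishing on $D$ is zero. By Serre duality, $H^{0,1}(X)$ is therefore spanned by finitely many fixed forms supported in $D$. So $w^{-1}\bar\partial\xi=\alpha+\bar\partial\beta$, where $\alpha$ is supported in $D$ and $\alpha,\beta$ are bounded uniformly in $z$. The function $F=\xi/w-\beta$ satisfies $\bar\partial F=\alpha$ away from $z$, and $(Fs)(z)=(s/w)(z)$.

We claim that $\|Fs\|_{[\tau]}^2\le CN$. Outside $D(z,N^{-1/2})$ we have $|F|^2\le CN$. On $D(z,2N^{-1/2})$, each of the metrics $h^Ne^{-N\varphi_i}$ is comparable to a constant in a suitable holomorphic frame. The Cauchy estimates, applied to the two terms of $W_\tau$ separately, give
$$\int_{D(z,N^{-1/2})}|s/w|^2W_\tau\le CN\int_{D(z,2N^{-1/2})}|s|^2W_\tau .$$
This proves the claim.

Finally solve $\bar\partial g=s\alpha$ by (B), with $\Psi=P_\tau$, $\theta=\xi\log|w|^2$ and $m=1$. Since $D$ lies in a contact set,
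$$\int|g|^2e^{-NP_\tau-\theta}\omega\le C\int_D|s|^2e^{-NP_\tau}\omega\le C.$$
Hence $g(z)=0$ and $\|g\|_{[\tau]}\le C$. Take $s'=Fs-g$. ∎

### 3.2 Pointwise estimates

We prove Theorem 3.1(a). Fix $(t,z)$, write $G=G(t,z)$, and define $r$ by $Nr^2=1+G$. By (2.1), $r$ is small. We use the elementary fact that
$$Y\ge0,\quad \mathbb E\,e^Y\le e^M,\quad M\ge1\quad\Longrightarrow\quad \mathbb E\,Y^2\le CM^2.\tag{3.1}$$

**Space derivatives.** We may assume $0<t<1$. Let $\mathbb E$ be the expectation for the probability measure proportional to $e^{Nt\tau}B_\tau(z)\,d\tau$. Differentiating (2.2) and using Proposition 3.2, we find at $z$
$$N\omega_N(t)/\omega\le CN+C\,\mathbb E\,\big|\partial_w(\log B_\tau-N\varphi_t)\big|^2.\tag{3.2}$$
Indeed, $\partial\bar\partial\log K_N$ is the mean of $\partial\bar\partial\log B_\tau$ plus the variance of $\partial\log B_\tau$.

The Laplacian of $\log B_\tau-N\varphi_t$ is $O(N)$. On $D(z,r)$ we can therefore write this function as its value at $z$ plus $H_\tau+R_\tau$, where $H_\tau$ is harmonic and
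$$H_\tau(0)=R_\tau(0)=0,\qquad |R_\tau|\le CNr^2,\qquad |\nabla R_\tau(0)|\le CNr.$$
By (2.2), for $|w|\le r$,
$$\mathbb E\,e^{H_\tau(w)}\le e^{CNr^2}\,\frac{\mathcal E_N(t,w)}{\mathcal E_N(t,z)}\le e^{C(1+G)}.$$
Let $\langle\cdot\rangle$ denote the mean over $|w|=r$. Since $\langle H_\tau\rangle=0$,
$$r|\partial_wH_\tau(0)|\le\langle|H_\tau|\rangle=2\langle(H_\tau)_+\rangle.$$
By Jensen's inequality, $\exp(\frac r2|\partial_wH_\tau(0)|)\le1+\langle e^{H_\tau}\rangle$. Taking expectations and using (3.1) gives
$$\mathbb E|\partial_wH_\tau(0)|^2\le C(1+G)^2r^{-2}=CN(1+G).$$
With (3.2), this proves the first estimate.

**Time derivatives.** Let $\lambda$ take the value $\lambda_j$ with probability $e^{t\lambda_j}|S_j(z)|^2/K_N(t,z)$. Denote the probability and expectation by $\mathbb P_t$ and $\mathbb E_t$. Then $N\partial_t^2\varphi_N$ is the variance of $\lambda$. Put $Y=\lambda-N\dot\varphi_t(z)$. If $t\pm r\in[0,1]$, then
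$$\mathbb E_te^{\pm rY}=e^{\mp Nr\dot\varphi_t(z)}\frac{K_N(t\pm r,z)}{K_N(t,z)}\le e^{G+CNr^2}.$$
So $\mathbb E_tY_\pm^2\le CN(1+G)$ by (3.1).

It remains to bound $\mathbb E_tY_-^2$ when $t<r$; the case $t>1-r$ is symmetric. We have $|\dot\varphi_t-\dot\varphi_0|\le Cr$, and the $\mathbb E_t$-mean of a decreasing function of $\lambda$ decreases with $t$. So the following lemma finishes the proof.

**Lemma 3.3.** $\ \mathbb E_0\big(\lambda-N\dot\varphi_0(z)\big)_-^2\le CN$.

*Proof.* Let $N^{-1/2}\le\rho\le\rho_0$, with $\rho_0$ small and fixed. As $\dot\varphi_0$ is Lipschitz, $D(z,\rho)\subset\Lambda_0(\tau)$ for $\tau=\dot\varphi_0(z)-C_2\rho$, with $C_2$ fixed.

Let $\xi$ be a cutoff function supported in $D(z,\rho)$ and equal to $1$ on $D(z,\rho/2)$. Solve $\bar\partial g=s_z\bar\partial\xi$ by (B), with $\Psi=P_\tau$, $\theta=0$, and $m=cN$ on $D(z,\rho)$. By (A), the section $s=\xi s_z-g$ satisfies
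$$\|s-s_z\|_0^2\le Ce^{-c\sqrt N\rho},\qquad e^{N\tau}\|s\|_1^2\le C\int|s|^2e^{-NP_\tau}\omega\le C.$$
The second bound shows that the component of $s$ along the $S_j$ with $\lambda_j\le N(\tau-\rho)$ has $\|\cdot\|_0^2\le Ce^{-N\rho}$. Now $\mathbb P_0$ is given by the squared moduli of the coefficients of $s_z$. Hence
$$\mathbb P_0\big(\lambda\le N\dot\varphi_0(z)-(C_2+1)N\rho\big)\le Ce^{-c\sqrt N\rho}.$$
Integrate this tail bound, using $|\lambda|\le CN$. ∎

### 3.3 Integral estimates

We prove Theorem 3.1(b). The point is that $G$ can be large only where $\varphi$ has little curvature. Let $M\ge M_0$, with $M_0$ large and fixed. By (a), it suffices to prove
$$\int_{\{M<G(t,\cdot)\le2M\}}\omega_N(t)\le CMe^{-M/4},\qquad \int_{\{M<G(\cdot,z)\le2M\}}\partial_t^2\varphi_N\,dt\le CMe^{-M/4},\tag{3.3}$$
and then to sum over $M=2^lM_0$. By (2.1) we may assume $e^M\le CN$.

**Space derivatives.** Define $r$ by $Nr^2=c_1e^{M/4}\ge1$, with $c_1$ small. We claim that
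$$G(t,z)>M\quad\Longrightarrow\quad N\int_{D(z,r)}\omega_t<4.\tag{3.4}$$
Suppose the mass is at least $4$. Choose a measure $\nu\le\frac N2\omega_t$ of mass $2$ on $D(z,r)$. With a fixed cutoff function $\xi$ equal to $1$ near $z$, put
$$\theta=\xi\Big(\log|w|^2+\log(|w|^2+r^2)-\int\log|w-w'|^2\,d\nu(w')\Big).$$
Then (B) applies with $\Psi=\varphi_t$, and with $m=cr^{-2}$ on $D(z,r)$. Since $\nu$ has density at most $CN$, we have $e^\theta\le C(Nr^2)^2$ everywhere. Also $e^{-\theta}\le CNr^2$ on the annulus $\frac12\le\sqrt N|w|\le1$.

Take a holomorphic frame $\sigma$ of $L^N$ for which $|\sigma|^2e^{-N\varphi_t}$ is comparable to $1$ on $D(z,N^{-1/2})$. Cut it off in the annulus and correct it by (B). The correction vanishes at $z$. We obtain a holomorphic section $s$ with $s(z)=\sigma(z)$ and
$$\int|s|^2e^{-N\varphi_t}\omega\le CN^{-1}+Cr^2(Nr^2)^3\le CN^{-1}(Nr^2)^4.$$
By (D), $e^{G(t,z)}\le C(Nr^2)^4\le e^M$ if $c_1$ is small. This proves (3.4).

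Now let $M<G(t,z)\le2M$. For $\rho\le r$, the mass of $N\omega_t$ in $D(z,\rho)$ is at most $\min(4,CN\rho^2)$. By Jensen's formula, the mean of a local potential of $N\omega_t$ over $|w|=r$ exceeds its value at $z$ by at most $CM$. Subtracting $G$ gives a local potential of $N\omega_N(t)$. Since $G\ge0$ and $G(t,z)\le2M$, the same bound holds for it. Jensen's formula then gives
$$N\int_{D(z,r/2)}\omega_N(t)\le CM.$$
The set $\{M<G\le2M\}$ is covered by at most $Cr^{-2}$ such discs. This gives the first bound in (3.3).

**Time derivatives.** Put $\delta=e^{-M/4}$. By (a), the times within $\delta$ of $0$ or $1$ contribute at most $CM\delta$. So let $t\in[\delta,1-\delta]$, and define $r$ by $Nr^2=c_1e^{M/2}$. For small $c_1$ we have $r\le\delta$. We claim that
$$G(t,z)>M\quad\Longrightarrow\quad N(\dot\varphi_{t+r}-\dot\varphi_{t-r})(z)\le2/r.\tag{3.5}$$
If the conclusion fails, we may assume by symmetry that $N(\dot\varphi_{t+r}-\dot\varphi_t)(z)\ge1/r$. The convex function $\Phi(x)=N(\varphi_{t+x}-\varphi_t-x\dot\varphi_t)(z)$ then satisfies $\Phi(x)\ge x_+/r-1$. The entire function
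$$\gamma(\zeta)=e^{\zeta/4r}\,\frac{\sinh(\zeta/8r)}{\zeta/8r}$$
has $\gamma(0)=1$ and
$$|\gamma(\zeta)|^2e^{-\Phi(\operatorname{Re}\zeta)}\le C\,\frac{e^{-|\operatorname{Re}\zeta|/4r}}{1+|\zeta/r|^2}.$$
The integral of the right side over the plane is at most $Cr^2$.

Apply (C) on $D=\{|\zeta-t|<\delta\}$ to
$$g(\zeta)=\gamma(\zeta-t)\exp\tfrac N2\big(\varphi_t(z)+(\zeta-t)\dot\varphi_t(z)\big).$$
For the extension $f$, the function $\|f(\zeta)\|^2_{\operatorname{Re}\zeta}$ is subharmonic. So (D) gives $\|f(t)\|_t^2\le Cr^2/\delta^2$, while $|f(t)(z)|^2=e^{N\varphi_t(z)}$. Thus $e^{G(t,z)}\le CNr^2/\delta^2\le e^M$, proving (3.5).

If $M<G(t,z)\le2M$, then (3.5) and $G\ge0$ show that the second difference of $\log K_N(\cdot,z)$ at $t$ with step $r$ is at most $2+4M$. Hence
$$N\int_{t-r/2}^{t+r/2}\partial_t^2\varphi_N\le CM/r.$$
Covering by at most $C/r$ such intervals gives the second bound in (3.3). This completes the proof of Theorem 3.1. ∎

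## 4. Joint $(N,\tau)$ asymptotics

Call $z$ *stationary* if $\varphi_t(z)$ is affine in $t$, and let $Z=\{\dot\varphi_0=\dot\varphi_1\}$ be the set of such points. The next theorem says that $\mathcal E_N$ does not oscillate at the scale $N^{-1/2}$.

**Theorem 4.1.** *There is a Borel set $\Sigma\subset\mathbf R$ of measure zero with the following property. Let $0<t<1$, and suppose that either*

*(i) $\dot\varphi_t(z)\notin\Sigma$, or*

*(ii) $z$ is a Lebesgue density point of $Z$.*

*Then $\varphi$ has a second order Taylor expansion at $(t,z)$. Moreover, for every $R$,*
$$\mathcal E_N(t',z')/\mathcal E_N(t,z)\to1\quad\text{uniformly for}\quad|t'-t|+\operatorname{dist}(z',z)\le RN^{-1/2}.\tag{4.1}$$

In this section constants may depend on the point $(t,z)$ and on the domain $\Omega$ fixed below.

### 4.1 Regular values

Consider the obstacle problem $\Delta f=k\,\mathbf 1_{\{f>0\}}$, $f\ge0$, in a plane disc, with $k$ smooth and positive. Each point of the free boundary is either regular or singular. Near a regular point, $\{f>0\}$ is one side of a smooth curve [Ca, KN].

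We use the following theorem of Franceschini and Zatoń [FZ, Theorem 1.2(ii)], which extends work of Monneau [Mo]. Let $f^\tau$ be an increasing family of solutions with the same $k$. Suppose that for each $\tau$, and each compact subset of the boundary circle on which $f^\tau>0$, there is $c>0$ with $f^{\tau+\epsilon}-f^\tau\ge c\epsilon$ on that subset for all $\epsilon>0$. Then the set of $\tau$ for which a singular point exists has Hausdorff dimension zero.

On a disc where $\psi>\tau$, the function $f^\tau=\varphi_0-P_\tau$ solves such a problem. It is convex in $\tau$ and vanishes for $\tau\le\min\psi$. Hence $f^{\tau+\epsilon}-f^\tau\ge\epsilon f^\tau/(\tau-\min\psi)$, and the theorem applies. It also applies to $\varphi_1-\tau-P_\tau$, with parameter $-\tau$, on discs where $\psi<\tau$.

At a contact point with $\psi=\tau$, the function $P_\tau$ touches both obstacles, so $d\psi=0$. Call $\tau$ *regular* if it is not a critical value of $\psi$ and the free boundary $\partial\Omega_\tau$ has no singular point. By Sard's theorem and a countable covering, almost every $\tau$ is regular. For regular $\tau$, the sets $\Lambda_0(\tau)$ and $\Lambda_1(\tau)$ are disjoint and smoothly bounded.

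Fix a regular value and translate it to $\tau=0$. Let $\Omega$ be a component of $\Omega_0$, with boundary $\Gamma=\Gamma_0\sqcup\Gamma_1$, where $\Gamma_i\subset\Lambda_i(0)$. Near $\Gamma$ use coordinates $(x,y)$, where $x\in\Gamma$ and $y$ is the signed distance, positive in $\Omega$.

The function $P_0|_\Omega$ is smooth up to $\Gamma$; let $P$ be a smooth extension. Since $\varphi_i-P$ vanishes to second order on $\Gamma_i$ and has positive Laplacian,
$$\varphi_i-P=a(x)y^2+O(|y|^3)\quad\text{near }\Gamma_i,\qquad a>0.$$
Let $u$ and $v$ be harmonic on $\Omega$, with $u=i$ on $\Gamma_i$ and $v=u_y^2/4a$ on $\Gamma$. Extend them smoothly, and put
$$Q_\tau=P-\tau u-\tau^2v,\qquad\kappa(x)=u_y(x,0)/2a(x).$$
Completing the square gives, near $\Gamma_i$,
$$\varphi_i-i\tau-Q_\tau=a\,(y+\tau\kappa)^2+O(|y|^3+|\tau|^3).\tag{4.2}$$

We also need a global barrier. Let $U=\{-y_0<y\le0\}$ be a thin collar, contained in the contact sets. Choose $\beta\in C^\infty(X)$ equal to $u$ near $\overline\Omega$ and supported in $\Omega\cup U$. Choose $\varrho\in C^{1,1}(X)$ that vanishes on $\overline\Omega$, is positive elsewhere, equals $y^2$ for small $y<0$, and is constant outside $\Omega\cup U$. Put
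$$\Psi_\tau=P_0-\varepsilon\varrho-\tau\beta-C_1\tau^2,\qquad 0<\varepsilon<\min a.$$

**Lemma 4.2.** *If $\varepsilon$ is small and $C_1$ is large, then for all small $|\tau|$ the function $\Psi_\tau$ is $\omega$-subharmonic and $\Psi_\tau\le P_\tau$.*

*Proof.* The curvature of $\Psi_\tau$ is zero on $\Omega$. It is at least $\omega_i-C(\varepsilon+|\tau|)\omega$ on the part of $U$ along $\Gamma_i$, and it equals $\omega_{P_0}$ elsewhere.

Let $d_i=\min(1,\operatorname{dist}(\cdot,\Gamma_i))$. The function $\varphi_i-P_0+\varepsilon\varrho$ vanishes only on $\Gamma_i$ and is at least $cd_i^2$. Also $|\beta-i|\le Cd_i$. Hence $\varphi_i-i\tau-\Psi_\tau\ge cd_i^2-C|\tau|d_i+C_1\tau^2\ge0$. ∎

### 4.2 Szegő asymptotics

Let $T=\operatorname{Hom}(H_1(\Omega,\mathbf Z),S^1)$, a compact torus. Each $\chi\in T$ defines a flat unitary line bundle $E_\chi$ on a collar neighborhood of $\overline\Omega$. On $\Gamma_i$ put $d\mu=(\pi/a)^{1/2}\,\frac{\omega_i}{dx\,dy}\,dx$, and define
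$$\mathcal S(z,\chi)=\sup\Big\{|f(z)|^2:\ f\text{ a holomorphic section of }E_\chi\text{ near }\overline\Omega,\ \int_\Gamma|f|^2d\mu\le1\Big\}.$$

On an open Riemann surface, holomorphic differentials have arbitrary periods. So $E_\chi$ has a nowhere vanishing holomorphic section $\sigma_\chi$, depending continuously on $\chi$ locally in $T$. Functions holomorphic near $\overline\Omega$ are dense in the Hardy space $H^2(\Omega)$. Thus $\mathcal S$ is $|\sigma_\chi|^2$ times the Szegő kernel of $H^2(\Omega)$ for the measure $|\sigma_\chi|^2\mu$. In particular, $\mathcal S$ is positive and continuous on $\Omega\times T$.

The metric $h^Ne^{-NQ_\tau}$ is flat on $\Omega$. Its holonomy $\chi_{N,\tau}\in T$ satisfies
$$\chi_{N,\tau}(\gamma)=\chi_{N,0}(\gamma)\exp\Big(\sqrt{-1}\,N\big(\tau I_u(\gamma)+\tau^2I_v(\gamma)\big)\Big),\tag{4.3}$$
where, up to a common sign, $I_u(\gamma)=\frac12\oint_\gamma *du$ and $I_v(\gamma)=\frac12\oint_\gamma *dv$.

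**Proposition 4.3.** *Uniformly for $|\tau|\le N^{-9/20}$ and for $z$ in compact subsets of $\Omega$,*
$$B_\tau(z)=\sqrt N\,e^{NQ_\tau(z)}\big(\mathcal S(z,\chi_{N,\tau})+o(1)\big).$$

*Proof.* By compactness, it suffices to consider sequences along which $z\to z_\infty\in\Omega$ and $\chi_{N,\tau}\to\chi$. Put $\delta=N^{-2/5}$ and $\Omega^\delta=\Omega\cup\{-\delta<y\le0\}$. Note that
$$N\delta^3\to0,\qquad N\delta^2=N^{1/5},\qquad N\tau^2\le N^{1/10}.$$

The curvature of $he^{-Q_\tau}$ on $\Omega^\delta$ is $O(\delta^\infty)$. By solving a Dirichlet problem we change $Q_\tau$ by $O(\delta^\infty)$ so that this metric is flat on $\Omega^\delta$. This does not affect the statement. Holomorphic sections $s$ of $L^N$ on $\Omega^\delta$ now correspond to holomorphic sections $f$ of $E_{\chi_{N,\tau}}$, with $|f|^2=|s|^2e^{-NQ_\tau}$.

Substitute $y=-\tau\kappa(x)+\eta/\sqrt{Na(x)}$. By (4.2),
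$$\sqrt N\,e^{NQ_\tau}W_\tau=(1+o(1))\,\pi^{-1/2}e^{-\eta^2}\,d\eta\,d\mu(x)\qquad\text{on }\{|y|<\delta\}.\tag{4.4}$$
On the rest of $\Omega$ we have $e^{NQ_\tau}W_\tau\le Ce^{-cN^{1/5}}\omega$.

*Upper bound.* Let $s$ be a global section with $\sqrt N\|s\|_{[\tau]}^2=1$. Fix $R$, and put $m_R=\pi^{-1/2}\int_{-R}^Re^{-\eta^2}d\eta$. By (4.4), there is $\eta_N\in[-R,R]$ such that on the curve $\Gamma^N=\{\eta=\eta_N\}$,
$$\int_{\Gamma^N}|f|^2d\mu\le m_R^{-1}+o(1).$$
These curves converge smoothly to $\Gamma$. The restrictions to $\Gamma^N$ of the holomorphic functions $f/\sigma_{\chi_{N,\tau}}$ therefore have a weak limit in $L^2(\Gamma)$, along a subsequence.

This limit annihilates all differentials holomorphic near $\overline\Omega$, so it belongs to $H^2(\Omega)$. By Cauchy's formula, the functions converge to it locally uniformly in $\Omega$. Hence $\limsup|f(z)|^2\le m_R^{-1}\mathcal S(z_\infty,\chi)$. Now let $R\to\infty$.

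*Lower bound.* Choose $F$ holomorphic near $\overline\Omega$ such that $F\sigma_\chi$ is nearly extremal for $\mathcal S(z_\infty,\chi)$. Let $s$ correspond to $f=F\sigma_{\chi_{N,\tau}}$. Let $\xi$ be a cutoff function supported in $\Omega^\delta$ and equal to $1$ on $\Omega^{\delta/2}$. By (4.4),
$$\sqrt N\|\xi s\|_{[\tau]}^2\to\int_\Gamma|F\sigma_\chi|^2d\mu.$$
On the support of $d\xi$ we have $P_0=\varphi_i$, so
$$\Psi_\tau-Q_\tau=(a-\varepsilon)y^2+O(\delta^3+\tau^2)\ge c\delta^2.$$
By (B) and Lemma 4.2, we can solve $\bar\partial g=s\,\bar\partial\xi$ with $\int|g|^2e^{-N\Psi_\tau}\omega\le Ce^{-cN^{1/5}}$. The same bound holds for $\|g\|^2_{[\tau]}$.

On $\Omega$, the section $g$ is holomorphic and $\Psi_\tau-Q_\tau=O(\tau^2)$. The mean value inequality gives
$$|g(z)|^2e^{-NQ_\tau(z)}\le Ce^{-cN^{1/5}+CN^{1/10}}.$$
So the global section $\xi s-g$ gives the lower bound. ∎

**Corollary 4.4.** *As $\tau\to0$, $\ P_\tau=P_0-\tau u-\tau^2v+o(\tau^2)$ locally uniformly on $\Omega$.*

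*Proof.* Take $N=\lfloor|\tau|^{-20/9}\rfloor$. By (2.3) and Proposition 4.3, $P_\tau-Q_\tau=O(N^{-1}\log N)=o(\tau^2)$. ∎

### 4.3 Equidistribution of the holonomy

Call a regular value *resonant* if, for some component $\Omega$ and some $\gamma\in H_1(\Omega,\mathbf Z)$,
$$I_u(\gamma)=0\quad\text{and}\quad I_v(\gamma)\ne0.$$

**Lemma 4.5.** *There are at most countably many resonant values.*

*Proof.* Fix a countable family of cycles in $X$ that represents every homology class of every open subset. Let $\gamma\subset\Omega$ be a member of the family exhibiting a resonance, normalized to occur at $\tau=0$.

For small $\tau$, the function $P_\tau-P_0$ is harmonic near $\gamma$, so Corollary 4.4 may be differentiated there. It follows that $0$ is a strict local extremum of $\tau\mapsto\oint_\gamma *dP_\tau$. A real function has at most countably many strict local extrema. ∎

Let $\Sigma$ be a Borel null set containing all values that are resonant or not regular.

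**Proof of Theorem 4.1 in case (i).** Normalize so that $\dot\varphi_t(z)=0$. Then
$$P_\tau(z)+t\tau\le P_0(z)\qquad\text{for all }\tau.\tag{4.5}$$

We first show that $z\in\Omega_0$. If $z\in\partial\Lambda_0(0)$, Lemma 4.2 gives $P_\tau(z)\ge P_0(z)-C_1\tau^2$. If $z$ is interior to $\Lambda_0(0)$, take a bump function $0\le\xi\le1$ supported in that interior, with $\xi(z)=1$. For small $\tau>0$, the function $P_0-\tau(1-\xi)$ is $\omega$-subharmonic and lies below both obstacles, so $P_\tau(z)\ge P_0(z)$. Both conclusions contradict (4.5), since $t>0$. By symmetry, $t<1$ excludes $z\in\Lambda_1(0)$.

Let $\Omega$ be the component containing $z$. By (4.5) and Corollary 4.4, $u(z)=t$. So $u$ is not constant, and $v>0$ on $\Omega$. Maximizing the concave function $P_\tau(z')+t'\tau$ over $\tau$ gives, as $(t',z')\to(t,z)$,
$$\varphi_{t'}(z')=P_0(z')+\frac{(t'-u(z'))^2}{4v(z')}+o\big((t'-u(z'))^2\big).\tag{4.6}$$
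In particular, $\varphi$ has a second order Taylor expansion at $(t,z)$.

Let $(t',z')$ be as in (4.1), so that $b=\sqrt N(t'-u(z'))$ is bounded. For $|\tau|\ge N^{-9/20}$, Corollary 4.4 and concavity give
$$P_\tau(z')+t'\tau\le P_0(z')-cN^{-9/20}|\tau|.$$
By (2.3), this range contributes $O(N^2e^{-cN^{1/10}})\,e^{NP_0(z')}$ to (2.2). In the remaining range put $\tau=\eta/\sqrt N$ and use Proposition 4.3. We get
$$K_N(t',z')=\frac{N\sin\pi t}{\pi}\,e^{NP_0(z')}\Big(\int_{\mathbf R}e^{b\eta-v(z)\eta^2}\,\mathcal S(z,\chi_{N,\eta/\sqrt N})\,d\eta+o(1)\Big).\tag{4.7}$$

Let $T'\subset T$ be the subgroup of characters that are trivial on $\ker I_u$. For $\Phi\in C(T)$, let $\langle\Phi\rangle_N$ be its mean over the coset $\chi_{N,0}T'$. We claim that for every $F\in L^1(\mathbf R)$,
$$\int F(\eta)\,\Phi(\chi_{N,\eta/\sqrt N})\,d\eta-\langle\Phi\rangle_N\int F(\eta)\,d\eta\to0.\tag{4.8}$$
By the Stone–Weierstrass theorem, it suffices to take $\Phi(\chi)=\chi(\gamma)$. By (4.3),
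$$\Phi(\chi_{N,\eta/\sqrt N})=\chi_{N,0}(\gamma)\,e^{\sqrt{-1}\,(\sqrt N\eta I_u(\gamma)+\eta^2I_v(\gamma))}.$$
If $I_u(\gamma)\ne0$, then $\langle\Phi\rangle_N=0$ and (4.8) is the Riemann–Lebesgue lemma. If $I_u(\gamma)=0$, then $I_v(\gamma)=0$ because there is no resonance, and the expression in (4.8) vanishes identically.

The convergence in (4.8) is uniform for $F$ in compact subsets of $L^1$. Combining (4.6), (4.7) and (4.8), we obtain
$$\mathcal E_N(t',z')=\frac{N\sin\pi t}{\sqrt{\pi v(z)}}\Big(\langle\mathcal S(z,\cdot)\rangle_N+o(1)\Big).\tag{4.9}$$
The mean is bounded away from zero and does not depend on $(t',z')$. This proves (4.1). ∎

### 4.4 Stationary points

**Proof of Theorem 4.1 in case (ii).** A point $x\in Z$ lies in both contact sets for $\tau=\psi(x)$, so $d\psi=0$ on $Z$. Normalize so that $\psi(z)=0$. As $z$ is a density point of $Z$, we have $\psi=O(r^3)$ on $D(z,r)$.

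On $Z$ we have $P_0=\min(\varphi_0,\varphi_1)$. So the nonnegative $C^{1,1}$ function $\varphi_0-P_0$ is $O(r^3)$ on $Z\cap D(z,2r)$. Its square root is Lipschitz, and every point of $D(z,r)$ is within $o(r)$ of $Z$. Hence $\varphi_0-P_0=o(r^2)$ on $D(z,r)$. Since $P_0\le\varphi_{t'}\le\varphi_0+t'\psi$, we get
$$\varphi_{t'}=\varphi_0+o(r^2)\quad\text{on }D(z,r),\text{ uniformly in }t'.$$
This gives the Taylor expansion.

Let $(t',z')$ be as in (4.1). By Hölder's inequality and (A),
$$K_N(t',z')\le K_N(0,z')^{1-t'}K_N(1,z')^{t'}=(1+o(1))Ne^{N\varphi_0(z')}.$$
For the reverse inequality, center the coordinate at $z'$. Choose a frame $\sigma$ of $L$ with $|\sigma|^2e^{-\varphi_0}=\exp(-c'|w|^2+O(|w|^3))$. Cut off $\sigma^N$ at radius $N^{-2/5}$ and correct it by (B) with $\Psi=P_0$.

On this disc $N\psi=o(1)$, $\omega_1/\omega_0=1+o(1)$ and $N(\varphi_0-P_0)=o(N^{1/5})$. So the correction has squared norm $O(e^{-cN^{1/5}})$. The resulting section $s$ satisfies
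$$|s(z')|^2=(1+o(1))e^{N\varphi_0(z')},\qquad\|s\|_i^2=(1+o(1))/N\quad(i=0,1).$$
Since $\|s\|_{t'}\le\|s\|_0^{1-t'}\|s\|_1^{t'}$, we conclude that $\mathcal E_N(t',z')=(1+o(1))N$. ∎

## 5. Proof of the main theorem

Put $f_N=\varphi_N-\varphi$, and let $\Delta$ be the Laplacian of the product metric on $[0,1]\times X$.

### 5.1 The $C^{1,\alpha}$-convergence

By (2.1) and Theorem 3.1(a),
$$|f_N|\le CN^{-1}\log N,\qquad|\Delta f_N|\le C\log N.$$
By (A), the boundary values of $f_N$ are $N^{-1}\log N+O(N^{-2})$ in $C^\infty(X)$. Apply the interior and boundary $C^{1,\alpha}$ estimates for $\Delta$ on balls of radius $r=N^{-1/2}$. They give
$$\|f_N\|_{C^{1,\alpha}}\le C_\alpha\big(r^{-1-\alpha}N^{-1}+r^{1-\alpha}\big)\log N\le C_\alpha N^{-(1-\alpha)/2}\log N.$$
This is Theorem 1.2(b).

### 5.2 Two lemmas

**Lemma 5.1.** *At a point $(t,z)$ as in Theorem 4.1, the Hessian of $\varphi_N$ converges to that of $\varphi$.*

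*Proof.* Trivialize $L$ near $z$, with $h=e^{-\phi}$, and regard the $S_j$ as functions. The vector $V=(e^{\zeta\lambda_j/2}S_j(w))_j$ is holomorphic in $(\zeta,w)$, and
$$\|V\|^2=\mathcal E_N\,e^{N(\varphi+\phi)}.$$
Write the Taylor expansion of $\varphi+\phi$ at $(t,z)$ as $2\operatorname{Re}\ell+q$, where $\ell$ is complex affine and $q$ is quadratic. For $x\in\mathbf C^2$ put
$$U_N(x)=\mathcal E_N(t,z)^{-1}\,\|e^{-N\ell}V\|^2\big((t,0)+x/\sqrt N\big).$$
By (4.1), $U_N\to e^q$ locally uniformly. Each $U_N$ is the squared norm of a holomorphic vector, so the Cauchy estimates bound all its derivatives locally, uniformly in $N$. The convergence therefore holds in $C^\infty_{\rm loc}$. Finally, the Hessian of $\log U_N$ at $0$ is that of $\varphi_N+\phi$ at $(t,z)$. ∎

The next lemma shows that the excluded values of $\tau$ carry no further mass. It is related to Berndtsson's observation [Bn] that $(\dot\varphi_t)_*\omega_t$ is independent of $t$.

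**Lemma 5.2.** *For $0<t<1$, the set $\{\dot\varphi_t\in\Sigma\}\setminus Z$ has $\omega_t$-measure zero.*

*Proof.* Let $0\le t_1<t_2\le1$, and put $\tilde P_\tau=\min_{t_1\le s\le t_2}(\varphi_s-s\tau)$. As in §2, this is a $C^{1,1}$ envelope. Its contact sets are $\{\dot\varphi_{t_1}\ge\tau\}$ and $\{\dot\varphi_{t_2}\le\tau\}$. Their intersection is null for all but countably many $\tau$. Two $C^{1,1}$ functions have the same Hessian almost everywhere on the set where they agree. So for those $\tau$, and for $g\in C^\infty(X)$,
$$\int g\,\omega_{\tilde P_\tau}=\int_{\{\dot\varphi_{t_1}\ge\tau\}}g\,\omega_{t_1}+\int_{\{\dot\varphi_{t_2}\le\tau\}}g\,\omega_{t_2}.$$
The left side equals $\int g\,\omega+\int\tilde P_\tau\,dd^cg$, which is Lipschitz in $\tau$. Hence the measure
$$(\dot\varphi_{t_2})_*(g\,\omega_{t_2})-(\dot\varphi_{t_1})_*(g\,\omega_{t_1})$$
is absolutely continuous, and it vanishes on every Borel subset of $\Sigma$.

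It follows that the restriction of $(\mathrm{id},\dot\varphi_t)_*\omega_t$ to $X\times\Sigma$ does not depend on $t\in[0,1]$. It is therefore carried by the graphs of both $\dot\varphi_0$ and $\dot\varphi_1$, and so it lies over $Z$. ∎

### 5.3 The $W^{2,p}$-convergence

**Space derivatives.** Fix $t\in(0,1)$; the endpoints are covered by (A). By Lemma 5.2 and the Lebesgue density theorem, Theorem 4.1 applies at $\omega_t$-almost every $z$. By Lemma 5.1, $(\omega_t-\omega_N(t))_+\to0$ almost everywhere. This holds trivially where $\omega_t$ vanishes, since $\omega_N(t)\ge0$.

The positive part is dominated by $\omega_t$, so it tends to zero in $L^1$. The two forms have the same total mass, hence $\omega_N(t)\to\omega_t$ in $L^1(X)$. By Theorem 3.1(b), the convergence holds in $L^p(X)$ for every $p<\infty$.

**Time derivatives.** Fix $z$. The function $t\mapsto\dot\varphi_t(z)$ is Lipschitz and $\Sigma$ is null. So $\ddot\varphi_t(z)=0$ for almost every $t$ with $\dot\varphi_t(z)\in\Sigma$. At every other $t\in(0,1)$, Lemma 5.1 applies. Thus $(\ddot\varphi-\partial_t^2\varphi_N)_+\to0$ in $L^1(0,1)$.

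By §5.1, $\int_0^1\partial_t^2f_N\,dt\to0$. Hence $\partial_t^2f_N(\cdot,z)\to0$ in $L^1(0,1)$. By Theorem 3.1(b), the convergence holds in $L^p(0,1)$ for every $p<\infty$.

**Proof of Theorem 1.2(a).** The $L^p$ norms on these slices are uniformly bounded, again by Theorem 3.1(b). Dominated convergence gives $\Delta f_N\to0$ in $L^p([0,1]\times X)$. The boundary values of $f_N$ tend to zero in $C^\infty(X)$. The $L^p$ estimate for the Dirichlet problem now gives $f_N\to0$ in $W^{2,p}$. ∎

### 5.4 Final remarks and questions

- Formula (4.9) takes the place of the limit of the ratios of norming constants in [SZ1]. For $S^1$-invariant metrics on $\mathbf{CP}^1$, the domain $\Omega$ is an annulus and $T'=T$. In general $T'$ may be a proper subtorus, and the leading coefficient may depend on $N$.

- At a resonant value, the proof of (4.8) leaves factors $e^{\sqrt{-1}\,\eta^2I_v(\gamma)}$ that do not average out. Can the curvatures fail to converge at such a point, even if the geodesic is smooth and nondegenerate nearby?

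- Theorem 3.1 gives $\omega_N(t)\le C(\log N)\,\omega$. We do not know whether the logarithm can be removed.

- Lemma 2.1 and the time estimate of §3.2 hold in every dimension, with $N^n$ in place of $N$ in the upper bounds for the kernels. With Theorem 1.1 they give $|\partial_t\varphi_N-\partial_t\varphi|\le CN^{-1/2}\log N$ on every polarized manifold. The division argument and the free boundary analysis are one-dimensional, and we make no claim about space derivatives when $n\ge2$.

## References

[AC] Y. Ameur, J. Cronvall, *Szegő type asymptotics for the reproducing kernel in spaces of full-plane weighted polynomials*, arXiv:2107.11148.

[ACC] Y. Ameur, C. Charlier, J. Cronvall, *The two-dimensional Coulomb gas: fluctuations through a spectral gap*, arXiv:2210.13959.

[BD] Z. Błocki, T. Darvas, *Sharp $C^{1,\bar1}$ estimates in Kähler quantization and non-pluripolar Radon measures*, arXiv:2602.03111.

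[Bm] R. Berman, *Bergman kernels and equilibrium measures for line bundles over projective manifolds*, Amer. J. Math. 131 (2009).

[Bn] B. Berndtsson, *Probability measures related to geodesics in the space of Kähler metrics*, arXiv:0907.1806.

[Ca] L. Caffarelli, *The regularity of free boundaries in higher dimensions*, Acta Math. 139 (1977).

[Ch] X. X. Chen, *The space of Kähler metrics*, J. Differential Geom. 56 (2000).

[CTW] J. Chu, V. Tosatti, B. Weinkove, *On the $C^{1,1}$ regularity of geodesics in the space of Kähler metrics*, Ann. PDE 3 (2017).

[De] J.-P. Demailly, *On the Ohsawa–Takegoshi–Manivel $L^2$ extension theorem*, Progr. Math. 188 (2000).

[DL] T. Darvas, L. Lempert, *Weak geodesics in the space of Kähler metrics*, Math. Res. Lett. 19 (2012).

[DLR] T. Darvas, C. H. Lu, Y. Rubinstein, *Quantization in geometric pluripotential theory*, Comm. Pure Appl. Math. 73 (2020).

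[Do] S. Donaldson, *Symmetric spaces, Kähler geometry and Hamiltonian dynamics*, Amer. Math. Soc. Transl. 196 (1999).

[DR] T. Darvas, Y. Rubinstein, *Kiselman's principle, the Dirichlet problem for the Monge–Ampère equation, and rooftop obstacle problems*, J. Math. Soc. Japan 68 (2016).

[DZ] A. Deleporte, S. Zelditch, *Real-analytic geodesics in the Mabuchi space of Kähler metrics and quantization*, arXiv:2210.00763.

[Fe] R. Feng, *Bergman metrics and geodesics in the space of Kähler metrics on principally polarized Abelian varieties*, arXiv:0910.2311.

[Fi] S. Finski, *Toeplitz operators, submultiplicative filtrations and weighted Bergman kernels*, arXiv:2411.05566.

[FZ] F. Franceschini, W. Zatoń, *$C^\infty$ partial regularity of the singular set in the obstacle problem*, arXiv:2102.00923.

[HW] H. Hedenmalm, A. Wennman, *Off-spectral analysis of Bergman kernels*, arXiv:1805.00854.

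[KN] D. Kinderlehrer, L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa 4 (1977).

[LV] L. Lempert, L. Vivas, *Geodesics in the space of Kähler metrics*, Duke Math. J. 162 (2013).

[MM] X. Ma, G. Marinescu, *Exponential estimate for the asymptotics of Bergman kernels*, Math. Ann. 362 (2015).

[Mo] R. Monneau, *On the number of singularities for the obstacle problem in two dimensions*, J. Geom. Anal. 13 (2003).

[PS] D. H. Phong, J. Sturm, *The Monge–Ampère operator and geodesics in the space of Kähler potentials*, Invent. Math. 166 (2006).

[RZ] Y. Rubinstein, S. Zelditch, *Bergman approximations of harmonic maps into the space of Kähler metrics on toric varieties*, arXiv:0803.1249.

[SZ1] J. Song, S. Zelditch, *Convergence of Bergman geodesics on $\mathbf{CP}^1$*, arXiv:math/0703517.

[SZ2] J. Song, S. Zelditch, *Bergman metrics and geodesics in the space of Kähler metrics on toric varieties*, arXiv:0707.3082.

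[W] H. Widom, *Extremal polynomials associated with a system of curves in the complex plane*, Adv. Math. 3 (1969).

[XY] X. Xiao, Q. Yao, *Spatial degeneracy along weak geodesics in the space of Kähler potentials*, arXiv:2611.00744.

[Z] S. Zelditch, *Szegő kernels and a theorem of Tian*, Internat. Math. Res. Notices (1998).
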